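\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}

\begin{document}
\title{The Poincar\'e Problem for Hypersurfaces\\
with Components of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
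Let $\cF$ be a foliation of codimension one on a complex projective space
which leaves invariant $r$ irreducible hypersurfaces with algebraically
independent equations. We show that, if $r>4d^2+6d$, the degrees of all
invariant irreducible hypersurfaces of degree at most $d$ add up to at most
$$\frac{r}{r-4d^2-6d}\,(\deg\cF+2).$$
Nothing is assumed about singularities or first integrals. The leading term
$\deg\cF+2$ is the classical bound for hypersurfaces with normal crossings,
and both this term and the order $1/r$ of the correction are optimal.

We also prove an asymptotically sharp bound for Pfaff systems of any
codimension, integrable or not.
\end{abstract}

\section{Introduction}

The subject of this paper is the problem, going back to H.\ Poincar\'e
\cite{Poincare}, of bounding the degree $n$ of a reduced hypersurface
$D\subset\PP^N$ which is invariant under a foliation $\cF$. The natural
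quantity with which to compare $n$ is the degree $e$ of the normal sheaf of
$\cF$. In codimension one $e=\deg\cF+2$. Some hypothesis is needed, since the
foliation by the curves $y=cx^m$ has $e=3$ for every $m\ge2$, and
A.\ Lins Neto \cite{LinsNeto} has found much subtler examples. We consider the
problem for hypersurfaces whose irreducible components have degree at most $d$
but are otherwise arbitrary. The question is then how far $n$ can exceed $e$.

The inequality $n\le e$ is known under conditions on the singularities. In the
plane it is due to D.\ Cerveau and A.\ Lins Neto \cite{CerveauLinsNeto} for
nodal curves and to M.\ Carnicer \cite{Carnicer} in the non-dicritical case.
M.\ Brunella and L.\,G.\ Mendes \cite{BrunellaMendes} proved it for
hypersurfaces with normal crossings and Pfaff systems of any codimension (see
also \cite{EstevesKleiman}). Without such conditions one can cut a foliation of
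codimension one with a plane and use extactic curves, following J.\,V.\ Pereira
\cite{Pereira}. If there is no rational first integral of degree at most $d$,
this bounds $n$ by a quantity of order $d^4e$. The closest predecessor of our
result concerns $d=1$. J.\,V.\ Pereira and S.\ Yuzvinsky
\cite{PereiraYuzvinsky} showed that a foliation of codimension one with
non-degenerate Gauss map has at most $\frac{N+1}{N-1}\deg\cF$ invariant
hyperplanes. For hyperplanes, therefore, a large number of variables can almost
replace the condition on the singularities. Their proof uses that the Gauss map
contracts every invariant hyperplane to a point, which is no longer so for
quadrics. For $d\ge2$ there is a related theorem of A.\ Garg, R.\ Oliveira and
A.\,K.\ Sengupta \cite{GOS} on pencils: if three members of a pencil without
fixed part have only components of degree at most $d$, then the equations of
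these components span a space whose dimension is bounded in terms of $d$. To
our knowledge no bound close to $e$ was known for any $d\ge2$ without
conditions on the singularities.

We prove such a bound for every $d$. If a foliation of codimension one has $r$
algebraically independent invariant irreducible hypersurfaces, then
$$n-e\le(4d^2+6d)\,\frac nr .$$
For fixed $d$ the right hand side has the correct order of magnitude. We have
not determined the best constant, which lies between $d$ and $4d^2+6d$. For a
Pfaff system of codimension $q$ we show that $n\le(1+\varepsilon)e$ once one
discards a set of components whose transcendence degree is bounded by a
polynomial in $d$, $q$ and $1/\varepsilon$. Neither the discarded set nor
$\varepsilon$ can be dispensed with.

The plan of the paper is the following. Section \ref{basics} fixes the
notation. In \S\ref{main} we state the steps of the argument and deduce the
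bound in codimension one (Theorem \ref{mainthm}). The main point is that the
leaves of a foliation with $n$ substantially larger than $e$ contain a large
family of lines. The proofs are given in \S\ref{proofs}. Section
\ref{examples} contains examples showing sharpness and an application to the
$abc$ inequality for polynomials. General Pfaff systems are treated in
\S\ref{general} (Theorem \ref{genthm}), and \S\ref{conclusion} lists some
questions which remain.

\section{Pfaff systems, logarithmic vector fields and tangent lines}
\label{basics}

Let $V=\C^{N+1}$ with $N\ge2$, let $\PP^N$ be the space of lines in $V$, and
let $T$ be its tangent sheaf. The degree of a torsion free sheaf on $\PP^N$ is
the degree of its restriction to a general line.

\begin{df}
A Pfaff system of codimension $q$, $1\le q\le N$, is a subsheaf $\cF\subset T$
such that $T/\cF$ is torsion free of rank $q$. We put $e(\cF)=\deg(T/\cF)$.
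The system is a foliation if it is closed under the Lie bracket. An
irreducible hypersurface is invariant if $\cF$ is tangent to it at a general
point.
\end{df}

On $V$ such a system is the kernel of a $q$-form $\omega$ whose coefficients
are homogeneous polynomials of degree $e(\cF)-q$ without common factor. The
number usually called $\deg\cF$ is $e(\cF)-q-1\ge0$.

For a set $S$ of irreducible hypersurfaces we write $\deg S$ for the sum of the
degrees of its members. We write $\rk S$ for the transcendence degree over $\C$
of the field generated by their homogeneous equations, and call it the rank of
$S$. We denote by $r(\cF)$ the rank of the set of all irreducible
hypersurfaces, of whatever degree, which are invariant under $\cF$.

The standard examples are the logarithmic foliations, defined by
\begin{equation}\label{logform}
\sum_i\lambda_i\,\frac{df_i}{f_i}\qquad
\Bigl(\lambda_i\in\C^*,\ \ \sum_i\lambda_i\deg f_i=0\Bigr),
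\end{equation}
where the $f_i$ are pairwise non-proportional irreducible forms. The
hypersurfaces $f_i=0$ are invariant. If $Z$ is the divisor of zeros of
(\ref{logform}), then clearing denominators gives
\begin{equation}\label{logdeg}
e(\cF)=\sum_i\deg f_i-\deg Z .
\end{equation}

For a finite set $S$ let $T_S\subset T$ be the sheaf of vector fields tangent
to all members of $S$ ({\it cf.} \cite{Saito}). It is closed under the bracket.
Near a smooth point of the union of the members of $S$, in coordinates in which
this union is $y_1=0$, it is freely generated by
$y_1\partial_1,\partial_2,\dots,\partial_N$.

\begin{lem}\label{degree}
Let $\cK\subset T_S$ be a saturated subsheaf and $\cG$ its saturation in $T$.
Let $S_\cG$ be the set of members of $S$ to which $\cG$ is tangent. Then
$$\deg(T_S/\cK)=\deg(T/\cG)-\deg S_\cG\ \ge\ -\deg S_\cG .$$
\end{lem}

\begin{df}
Let $\cF$ be a Pfaff system defined by $\omega$. For $z\in V$ put
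$$M_z=\{v\in V\mid \iota_v\,\omega_{z+tv}=0\ \text{for all } t\in\C\}.$$
We denote by $\sigma(\cF)$ the codimension of the cone $M_z$ in $V$ for
general $z$.
\end{df}

The codimension of a reducible set is that of its largest component. Since
$z\in M_z$ we have $\sigma(\cF)\le N$. Equality means that no line through a
general point of $\PP^N$ is tangent to $\cF$.

Finally, for a holomorphic function $\psi$ on an open subset of $V$ we write
$$\psi(z+tv)=\sum_{j\ge0}\psi^{[j]}(z;v)\,t^j ,$$
so that $\psi^{[j]}$ is a form of degree $j$ in $v$. Comparing the derivatives
of the left hand side with respect to $z$ and to $v$ one finds
\begin{equation}\label{shift}
\nabla_z\,\psi^{[j]}=\nabla_v\,\psi^{[j+1]} .
\end{equation}
By a local first integral of a foliation we mean a holomorphic function on an
open subset of $\PP^N$ which is annihilated by the foliation. We always regard
it as a function on the corresponding open subset of $V$.

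\section{The bound for foliations of codimension one}
\label{main}

This section contains the statements leading to Theorem \ref{mainthm}. The
lemmas and propositions are proved in \S\ref{proofs}.

With \S\ref{general} in mind we work in the following setting.
\begin{itemize}
\item[$(*)$] $S$ is a finite set of irreducible hypersurfaces of degree at most
$d$, and $n=\deg S$. The subsheaf $\cH\subset T_S$ is saturated, and the
restriction of $Q=T_S/\cH$ to a general line is a sum of line bundles of degree
at most $-a$, where $a>0$ is real. Moreover $\cL$ is a foliation of codimension
$c$ which contains $\cH$.
\end{itemize}
Put $\delta=\lceil a/(d+1)\rceil-1$. Then $\delta\ge0$ and
\begin{equation}\label{delta}
(d+1)\,\delta<a<(d+1)(\delta+2).
\end{equation}

Choose a general pair $(z_0,z_1)\in V\times V$ and put $z(s)=z_0+sz_1$. The
corresponding line $\Gamma\subset\PP^N$ meets the union of the members of $S$
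transversally in $n$ smooth points $z(s_1),\dots,z(s_n)$, and $T_S$ and $Q$ are
locally free near $\Gamma$. Let $f_k$ be the equation of the member of $S$
through $z(s_k)$.

Let $E$ be the vector space of polynomial maps $v:\C\to V$ of degree at most
$\delta+1$. In the ring $\C[E]$ of polynomial functions on $E$ consider the
ideal $I$ generated by the $dn$ forms
\begin{equation}\label{gens}
v\longmapsto f_k^{[j]}\bigl(z(s_k);v(s_k)\bigr)\qquad
(1\le k\le n,\ 1\le j\le d).
\end{equation}
Their vanishing says that, on the ruled surface $z(s)+tv(s)$, the ruling
through $z(s_k)$ lies in the hypersurface $f_k=0$. Our first lemma says that
all the other rulings then osculate the leaves of $\cL$.

\begin{lem}\label{ideal}
Assume $(*)$. Let $u\in\C\setminus\{s_1,\dots,s_n\}$ and let $\psi$ be a local
first integral of $\cL$ near $z(u)$. Then the form
$v\mapsto\psi^{[d+1]}(z(u);v(u))$ belongs to $I$.
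\end{lem}

This form has degree $d+1$, whereas the generators of $I$ have degree at most
$d$. It is therefore a sum of $dn$ products of forms of lower degree. The same
is true of a sum of such forms over $\delta+2$ values of $u$, and this forces
each of them to be very singular.

\begin{lem}\label{singular}
Assume $(*)$. Let $\psi_1,\dots,\psi_c$ be local first integrals of $\cL$ on an
open set $U\subset V$. For every $z\in U$ the cone
$$\Sigma_z=\{v\in V\mid\nabla_v\psi_i^{[d+1]}(z;v)=0\ \ (1\le i\le c)\}$$
has codimension at most $(c+1)\,d(d+1)\,n/a$.
\end{lem}

The relation between short sums of products and large singular loci is familiar
from \cite{Schmidt,AnanyanHochster}. The additivity of the codimension of the
singular locus under direct sums, which we also use, plays a similar role for
tensors in \cite{KMZ}.

Singular points of one Taylor form are inherited by all the following ones.
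Statements of this type, in which high contact at a general point implies
containment, are due to J.\,M.\ Landsberg \cite{Landsberg}.

\begin{lem}\label{propagate}
Let $\psi$ be holomorphic on an open set $U\subset V$ and let $w:U\to V$ be
holomorphic. Suppose that $\nabla_v\psi^{[j]}(z;w(z))=0$ on $U$ for some
$j\ge1$. Then $\psi^{[l]}(z;w(z))=0$ on $U$ for all $l\ge j$.
\end{lem}

Together the last two lemmas produce lines in the leaves.

\begin{prop}\label{lines}
Under the assumption $(*)$ one has
$$\sigma(\cL)\le cd+(c+1)\,d(d+1)\,\frac na .$$
\end{prop}

On the other hand, a large family of tangent lines leaves little room for
invariant hypersurfaces. The reason is that a general line of the family can
meet them only at its focal points.

\begin{prop}\label{focal}
Every Pfaff system $\cF$ satisfies $r(\cF)\le2\sigma(\cF)$.
\end{prop}

We can now prove the main result.

\begin{thm}\label{mainthm}
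Let $\cF$ be a foliation of codimension one on $\PP^N$. Put
$e=e(\cF)=\deg\cF+2$, $r=r(\cF)$ and $C(d)=4d^2+6d$.
\begin{itemize}
\item[\rm(i)] If $S$ is a finite set of invariant irreducible hypersurfaces of
degree at most $d$ and $n=\deg S>e$, then
$$r\ \le\ 2\sigma(\cF)\ \le\ C(d)\,\frac{n}{n-e}.$$
\item[\rm(ii)] If $r>C(d)$, then $\cF$ has only finitely many invariant
irreducible hypersurfaces of degree at most $d$, and the sum of their degrees
is at most
$$\frac{r}{r-C(d)}\;e .$$
\item[\rm(iii)] If no line through a general point is tangent to $\cF$, then
{\rm(ii)} holds with $2N$ in place of $r$.
\end{itemize}
\end{thm}

\begin{proof}
In (i) the sheaf $\cF$ is a saturated subsheaf of $T_S$. By Lemma \ref{degree}
the quotient $T_S/\cF$, which has rank one, has degree $e-n$. So $(*)$ holds
with $\cH=\cL=\cF$, $c=1$ and $a=n-e$. Since $n/a\ge1$, Proposition
\ref{lines} gives
$$\sigma(\cF)\le d+2d(d+1)\frac na\le(2d^2+3d)\frac na ,$$
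and Proposition \ref{focal} completes the proof of (i).

Now let $\rho$ be any number with $C(d)<\rho\le2\sigma(\cF)$. By (i), every
finite set of invariant irreducible hypersurfaces of degree at most $d$ and of
total degree $n$ satisfies $\rho(n-e)\le C(d)\,n$. (This is trivial if
$n\le e$.) Hence $n\le\rho e/(\rho-C(d))$. Taking $\rho=r$ gives (ii), and
taking $\rho=2N$ gives (iii).
\end{proof}

\section{Proofs}
\label{proofs}

\subsection{Proof of Lemmas \ref{degree} and \ref{ideal}--\ref{propagate}}

\begin{proof}[Proof of Lemma \ref{degree}]
Since $\cK=\cG\cap T_S$, the sheaf $T_S/\cK$ embeds in $T/\cG$ with cokernel
$T/(T_S+\cG)$. At the generic point of a member of $S$ the sheaf $T/T_S$ has
length one. The cokernel therefore has length one there if $\cG$ is tangent to
this member, and is zero otherwise. This proves the equality. The inequality
holds because $T/\cG$ is globally generated.
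\end{proof}

\begin{proof}[Proof of Lemma \ref{ideal}]
Put $R=\C[E]/I$ and let $v(s)\in V\otimes R[s]$ be the tautological element.
Let $X$ be the scheme obtained by glueing
$$\Spec R[s,t]/(t^{d+2})\quad\text{and}\quad\Spec R[s',t']/(t'^{\,d+2})$$
by means of $s'=1/s$ and $t'=s^\delta t$. Let $X'\subset X$ be the subscheme
given by $t^{d+1}=0$ and $t'^{\,d+1}=0$. We write $\OO(m)$ for the pull-back of
$\OO_{\PP^1}(m)$ under the projection to the $s$-line.

The function $\tilde v(s')=s'^{\,\delta+1}v(1/s')$ is a polynomial in $s'$, and
$$z(s)+tv(s)=s\,\bigl(s'z_0+z_1+t'\tilde v(s')\bigr).$$
As $t$ and $t'$ are nilpotent, $z(s)+tv(s)$ defines a morphism
$\Phi:X\to\PP^N$ whose set-theoretic image is $\Gamma$. The derivations
$\partial_t$ and $\partial_{t'}$ map $\OO_X$ to $\OO_{X'}$ on the two charts,
and $\partial_t=s^\delta\partial_{t'}$ on the overlap. They define a section
$$\xi\in H^0\bigl(X',\Phi^*T\otimes\OO(\delta)\bigr).$$

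Firstly, we show that $\xi$ lifts to $\Phi^*T_S\otimes\OO(\delta)$. This has
only to be checked near $s=s_k$. Choose local coordinates $y_1,\dots,y_N$ at
$z(s_k)$ such that $y_1$ is $f_k$ divided by a power of a linear form which
does not vanish at this point. Since $\deg f_k\le d$ we have
$$f_k\bigl(z(s)+tv(s)\bigr)=f_k(z(s))+\sum_{j=1}^d
f_k^{[j]}\bigl(z(s);v(s)\bigr)\,t^j .$$
The first term has a simple zero at $s_k$. By the definition of $I$ the other
coefficients vanish at $s_k$, so they are divisible by $s-s_k$ in $R[s]$.
Hence, near $s=s_k$, the function $\Phi^*y_1$ is $s-s_k$ times a unit. It
follows that $\partial_t\Phi^*y_1$ is a multiple of $\Phi^*y_1$, which is the
condition for a local lift to exist. It also follows that $\Phi^*y_1$ is not a
zero divisor on $X'$. So the local lifts are unique and they glue.

Secondly, consider the image of the lift in
$H^0(X',\Phi^*Q\otimes\OO(\delta))$. An expression
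$g(s)t^j=g(s)s^{-j\delta}t'^{\,j}$ is regular at $s=\infty$ if and only if
$\deg g\le j\delta$. The powers of the ideal generated by $t$ and $t'$
therefore filter $\Phi^*Q\otimes\OO(\delta)$ with quotients
$$Q|_\Gamma\bigl((j+1)\delta\bigr)\otimes_\C R\qquad(0\le j\le d).$$
By $(*)$ and (\ref{delta}) none of these has a non-zero section, so the image
vanishes. The sequence $0\to\cH\to T_S\to Q\to0$ splits locally near $\Gamma$.
We conclude that $\xi$ comes from a section of $\Phi^*\cH\otimes\OO(\delta)$.

Finally, restrict to $s=u$. There $\Phi$ factors through an infinitesimal
neighbourhood of the point $z(u)$, so that the germ $\psi$ can be pulled back.
Since $d\psi$ vanishes on $\cH$ we obtain
$$\partial_t\,\psi\bigl(z(u)+tv(u)\bigr)=\langle\Phi^*d\psi,\xi\rangle=0
\quad\text{in } R[t]/(t^{d+1}).$$
The coefficient of $t^d$ is $(d+1)\,\psi^{[d+1]}(z(u);v(u))$, which is
therefore zero in $R$.
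\end{proof}

\begin{proof}[Proof of Lemma \ref{singular}]
The sets $\Sigma_z$ are cones defined by forms which depend holomorphically on
$z$, so $\dim\Sigma_z$ is upper semicontinuous. It takes its least value on a
non-empty open set $U_0\subset U$. Let $\kappa$ be the codimension of
$\Sigma_z$ for $z\in U_0$. It suffices to bound $\kappa$.

We may choose the general pair $(z_0,z_1)$ with $z_0\in U_0$. Pick distinct
numbers $u_1,\dots,u_{\delta+2}$, different from the $s_k$, such that
$z(u_l)\in U_0$. The map $v\mapsto(v(u_1),\dots,v(u_{\delta+2}))$ identifies
$E$ with $V^{\delta+2}$. Define forms of degree $d+1$ on $E$ by
$$G_i(v)=\sum_{l=1}^{\delta+2}\psi_i^{[d+1]}\bigl(z(u_l);v(u_l)\bigr)
\qquad(1\le i\le c).$$
The summands involve disjoint sets of variables. Hence the set where all $dG_i$
vanish is $\prod_l\Sigma_{z(u_l)}$, and it has codimension $(\delta+2)\kappa$.

By Lemma \ref{ideal} we can write
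$G_i=\sum_{\nu=1}^{dn}\alpha_\nu\beta_{i\nu}$, where the $\alpha_\nu$ are the
forms (\ref{gens}). As these are homogeneous of degrees between $1$ and $d$,
the $\beta_{i\nu}$ can be taken homogeneous of positive degree. The common
zeros of the $\alpha_\nu$ and the $\beta_{i\nu}$ form a cone of codimension at
most $(c+1)dn$, and all $dG_i$ vanish on this cone. Thus
$(\delta+2)\kappa\le(c+1)dn$, and the lemma follows from (\ref{delta}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{propagate}]
Euler's identity gives $\psi^{[j]}(z;w(z))=0$. Differentiate this with respect
to $z$. The terms containing derivatives of $w$ vanish by assumption, so
$(\nabla_z\psi^{[j]})(z;w(z))=0$. By (\ref{shift}) the assumption of the lemma
then holds for $j+1$, and we conclude by induction.
\end{proof}

\subsection{Proof of Propositions \ref{lines} and \ref{focal}}

\begin{proof}[Proof of Proposition \ref{lines}]
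Let $\omega$ be the form defining $\cL$. By the theorem of Frobenius there are
a non-empty open set $U\subset V$ and local first integrals
$\psi_1,\dots,\psi_c$ on $U$ such that $\ker\omega=\bigcap_i\ker d\psi_i$ at
every point of $U$. Consider the analytic set
$$Y=\{(z,v)\in U\times V\mid v\in\Sigma_z,\ \
\psi_i^{[j]}(z;v)=0\ \ (1\le i\le c,\ 1\le j\le d)\}.$$
By Lemma \ref{singular} each fibre $Y_z$ is a cone of codimension at most
$cd+(c+1)d(d+1)n/a$.

Write $Y$ as a countable union of complex manifolds. By Sard's theorem almost
every $z\in U$ is a regular value of the projection of each of them to $U$. For
such $z$, every point $(z,v)\in Y$ lies on a local holomorphic section of
$Y\to U$. Lemma \ref{propagate}, applied to this section, gives
$\psi_i^{[j]}(z;v)=0$ for all $j\ge d+1$. Hence all the functions
$t\mapsto\psi_i(z+tv)$ are constant. This means that $\iota_v\omega_{z+tv}=0$
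for small $t$, and therefore for all $t$.

We have shown that $Y_z\subset M_z$ for almost all $z\in U$. A set of full
measure in $U$ meets every non-empty Zariski open subset of $V$, so the bound
for $\sigma(\cL)$ follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{focal}]
Put $\sigma=\sigma(\cF)$ and let $f_1,\dots,f_m$ be the equations of finitely
many invariant irreducible hypersurfaces. We have to show that their
transcendence degree is at most $2\sigma$.

The pairs $(z,v)$ with $v\in M_z$ form a Zariski closed subset of $V\times V$.
Let $M$ be an irreducible component which dominates the first factor and has
general fibres of codimension $\sigma$ in $V$. We work near a general point
$y_0$ of $M$. There $M$ is smooth, the first projection is a submersion, and
\begin{equation}\label{roots}
f_i(z+tv)=f_i(z)\prod_{\nu=1}^p\Bigl(1-\frac{t}{t_\nu(y)}\Bigr)^{k_{i\nu}}
\qquad(y=(z,v)\in M).
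\end{equation}
Here $f_i(z)\ne0$, the $t_\nu$ are holomorphic functions with distinct non-zero
values, the integers $k_{i\nu}\ge0$ are constant, and for each $\nu$ some
$k_{i\nu}$ is positive.

Let $W\subset V$ be the tangent space at $y_0$ to the fibre of $M$. It has
codimension $\sigma$. There is an endomorphism $A$ of $V$ such that the tangent
space to $M$ at $y_0$ consists of the pairs $(x,Ax+w)$ with $x\in V$ and
$w\in W$. Consider the map
$$\pi:M\times\C\to V,\qquad \pi(z,v,t)=z+tv .$$
For $t\ne0$ the image of $d\pi$ at $(y_0,t)$ contains $(1+tA)V+W$. If $\pi$ is
not a submersion there, the annihilator of $W$ contains an eigenvector of the
transpose of $A$ with eigenvalue $-1/t$. Eigenvectors with distinct eigenvalues
are linearly independent, so this happens for at most $\sigma$ values $t\ne0$.

We claim that it happens for each $t=t_\nu(y_0)$. Suppose that $\pi$ is a
submersion at $(y_0,t_\nu(y_0))$, and choose $i$ with $k_{i\nu}>0$. The germs
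of $f_i$ are reduced, hence so is the germ of $f_i\circ\pi$. By (\ref{roots})
this gives $k_{i\nu}=1$. Since $\pi$ is open near the point considered, there
is a point $y=(z,v)$ near $y_0$ such that $x=z+t_\nu(y)v$ is a general point of
the hypersurface $f_i=0$. As the root is simple, $(df_i)_x(v)\ne0$. But
$\iota_v\omega_x=0$, which contradicts the invariance of the hypersurface. The
claim follows, and with it the inequality $p\le\sigma$.

The vectors $b\in\Z^m$ with $\sum_ib_ik_{i\nu}=0$ for all $\nu$ therefore form
a group of rank at least $m-\sigma$. For such $b$ the function
$\prod_if_i^{b_i}$ is constant on the lines $z+tv$ by (\ref{roots}). So the
covector $\sum_ib_i\,(df_i/f_i)_z$ vanishes on the fibre of $M$ near $y_0$, and
hence on $W$. Thus the linear map
$$\C^m\to V^*,\qquad b\mapsto\sum_ib_i\,(df_i/f_i)_z$$
sends a subspace of codimension at most $\sigma$ into a space of dimension
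$\sigma$. Its rank is at most $2\sigma$. Since $z$ is a general point of $V$,
the Jacobian criterion shows that this rank is the transcendence degree of
$f_1,\dots,f_m$.
\end{proof}

\section{Examples and an application}
\label{examples}

\subsection{The order of the correction term}

For general forms $f_i$ the logarithmic form (\ref{logform}) has no divisor of
zeros, so that $n=e$ by (\ref{logdeg}). This occurs with arbitrarily large
$r$. The leading term in Theorem \ref{mainthm} is therefore optimal.

To test the correction term, let $k,m\ge2$ and take variables $x_0$ and
$x_{jl}$ ($1\le j\le k$, $1\le l\le d$). Put $y_j=x_{j1}\cdots x_{jd}$, and let
$\cF$ be defined by the logarithmic differential of
$$\prod_{j=1}^k\Bigl(1-\frac{x_0^{dm}}{y_j^m}\Bigr).$$
The poles are the $kd$ hyperplanes $x_{jl}=0$ and the $km$ irreducible
hypersurfaces $y_j=\zeta x_0^d$ with $\zeta^m=1$. They have total degree
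$n=kd(m+1)$ and rank $r=kd+1$. The form vanishes to order $dm-1$ along $x_0=0$,
so that (\ref{logdeg}) gives
$$n-e\ \ge\ dm-1\ \ge\ \frac{dm-1}{m+1}\cdot\frac nr .$$
Here $k$ is arbitrary and the first factor tends to $d$ as $m\to\infty$. Hence
the order $n/r$ in the inequality $n-e\le C(d)\,n/r$ cannot be improved, and
$C(d)$ cannot be replaced by a number smaller than $d$.

\subsection{Failure of the exact inequality}
\label{exact}

In the last example the inequality $n\le e$ can be restored by discarding the
hypersurfaces $y_1=\zeta x_0^d$, which form a set of rank two. In general no
set of bounded rank will do.

For $u\in\{-1,0,1\}^k$ let $\ell_u=x_0+u_1x_1+\dots+u_kx_k$ and
$\lambda_u=(-2)^{\#\{j\mid u_j=0\}}$. Then $\sum_u\lambda_u=0$, and we consider
the foliation defined by $\sum_u\lambda_u\,d\ell_u/\ell_u$. Near a general
point of $x_j=0$ a primitive of this form is a linear combination of
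expressions $\log(\ell+x_j)-2\log\ell+\log(\ell-x_j)$, and so it is divisible
by $x_j^2$. The form therefore vanishes on the $k$ hyperplanes $x_j=0$
($1\le j\le k$), and $e\le3^k-k$.

A subset of rank $R$ of the $3^k$ invariant hyperplanes $\ell_u=0$ has at most
$3^R$ members, because a vector in a given subspace of dimension $R$ is
determined by $R$ suitable coordinates. If $k>3^R$, more than $e$ of these
hyperplanes remain after any set of rank $R$ has been discarded.

\subsection{The $abc$ inequality in many variables}

Let $f$ and $g$ be coprime forms on $V$ of the same degree $m\ge1$, and put
$h=f+g$. The theorem of Stothers and Mason \cite{Stothers,Mason} implies
$m\le\deg\rad(h)+\deg\rad(fg)$. This says nothing about $h$ when $f$ and $g$
are squarefree. If the factors of $fg$ have small degree and many of them are
independent, the second term can be made much smaller.

\begin{cor}
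Suppose that the irreducible factors of $fg$ have degree at most $d$ and
generate a field of transcendence degree $r$. Then
$$m\le\deg\rad(h)+\frac{C(d)}{r}\,\deg\rad(fg).$$
In particular $f+g$ is not a perfect power if $r>4C(d)$.
\end{cor}

\begin{proof}
The logarithmic form $df/f-dg/g=(g\,dh-h\,dg)/(fg)$ has poles of total degree
$n=\deg\rad(fg)$, and its divisor of zeros contains that of $h/\rad(h)$. By
(\ref{logdeg}) and Theorem \ref{mainthm} we get
$m-\deg\rad(h)\le n-e\le C(d)\,n/r$. The last assertion follows since $n\le2m$,
while $\deg\rad(h)\le m/2$ for a perfect power.
\end{proof}

\section{A generalisation to arbitrary Pfaff systems}
\label{general}

We now drop the integrability and allow any codimension. The result takes the
following form.

\begin{thm}\label{genthm}
Let $\cF$ be a Pfaff system of codimension $q$ on $\PP^N$ and let
$0<\varepsilon\le1$. Let $S$ be the set, finite or not, of all its invariant
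irreducible hypersurfaces of degree at most $d$. Then there is a subset
$S_0\subset S$ with
$$\rk S_0\le2\cdot10^6\,d^3q^4\varepsilon^{-5}\qquad\text{and}\qquad
\deg(S\setminus S_0)\le(1+\varepsilon)\,e(\cF).$$
\end{thm}

A pencil of hyperplanes shows that $S_0$ is needed. By \S\ref{exact} no bound
on $\rk S_0$ in terms of $d$ and $q$ is possible for $\varepsilon=0$.

We use two standard facts about slope semistable torsion free sheaves on
$\PP^N$ in characteristic zero, both proved in Chapter 3 of
\cite{HuybrechtsLehn}. Firstly, the tensor product of two such sheaves is
semistable modulo torsion. Secondly, by the theorem of Grauert and M\"ulich,
the degrees of consecutive summands in the restriction of such a sheaf to a
general line differ by at most one. In particular, if the sheaf has rank $k$
and slope $\mu$, all these degrees are at most $\mu+k$.

The main step is a statement about $T_S$ alone. To prove it we find a foliation
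to which Proposition \ref{lines} applies by comparing slopes under the Lie
bracket, an idea which goes back to Y.\ Miyaoka \cite{Miyaoka}.

\begin{prop}\label{quotients}
Let $m\ge2$ be an integer. Let $S$ be a finite set of irreducible hypersurfaces
of degree at most $d$ with $n=\deg S\ge m^4$. Then there is a subset
$S'\subset S$ with $\rk S'\le6d^2m^4$ such that every torsion free quotient of
$T_S$ of rank $q$ has degree at least $-\deg S'-2qn/m$.
\end{prop}

\begin{proof}
For $\lambda>0$ let $\cH_\lambda$ be the largest term of the
Harder--Narasimhan filtration of $T_S$ all of whose slopes are at least
$-\lambda$. It may be zero. Put $Q_\lambda=T_S/\cH_\lambda$. All slopes of
$Q_\lambda$ are less than $-\lambda$, and $\deg Q_\lambda\ge-n$ by Lemma
\ref{degree}. Put $\eta=2n/m^2$. Then $\eta\ge2m^2$ and
\begin{equation}\label{rankQ}
\rank Q_\eta\le n/\eta=m^2/2\le\eta/4 .
\end{equation}

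Suppose that each of the intervals $[-(j+1)\eta,-j\eta)$, $1\le j\le m$,
contained a slope of $T_S$. Then $-\deg Q_\eta>\eta(1+\dots+m)>n$, which is
impossible. So there is a $\lambda$ with
$$\eta\le\lambda\le m\eta=2n/m\qquad\text{and}\qquad
\cH_\lambda=\cH_{\lambda+\eta}.$$
Let $\cG$ be the saturation of $\cH_\lambda$ in $T$, and put $S'=S_\cG$ in the
notation of Lemma \ref{degree}.

Firstly, we bound the rank of $S'$. If $\cG=T$ then $S'$ is empty, so assume
$\cG\ne T$. Since $\cH_\eta\subset\cH_\lambda$, the bracket induces an
$\OO$-linear map $\cH_\eta\otimes\cH_\lambda\to Q_\lambda$. The slopes of the
source, taken modulo torsion, are at least $-\eta-\lambda$. Those of
$Q_\lambda=Q_{\lambda+\eta}$ are smaller, so the map is zero. Hence $\cH_\eta$
is contained in
$$\cL=\{\xi\in\cG\mid[\xi,\cG]\subset\cG\}.$$
This sheaf is saturated in $T$, and it is a foliation by the Jacobi identity.
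By (\ref{rankQ}) its codimension $c$ satisfies $1\le c\le m^2/2$.

Apply the theorem of Grauert and M\"ulich to the Harder--Narasimhan factors of
$Q_\eta$. By (\ref{rankQ}) all summands of their restrictions to a general line
have degree at most $-\eta/2$, and the same then holds for $Q_\eta$. So $(*)$
is satisfied with $\cH=\cH_\eta$ and $a=\eta/2=n/m^2$. Proposition \ref{lines}
gives
$$\sigma(\cL)\le cd+(c+1)\,d(d+1)\,m^2\le3d^2m^4 .$$
The members of $S'$ are invariant under $\cL$ because $\cL\subset\cG$. By
Proposition \ref{focal} we obtain $\rk S'\le6d^2m^4$.

Secondly, let $T_S/\cE$ be a torsion free quotient of rank $q$, and let $\cK$
be the saturation of $\cE+\cH_\lambda$ in $T_S$. The sheaf $\cK/\cE$ has rank
at most $q$ and contains a quotient of $\cH_\lambda$ of the same rank. Hence
$\deg(\cK/\cE)\ge-q\lambda\ge-2qn/m$. The saturation of $\cK$ in $T$ contains
$\cG$, so it can be tangent only to those members of $S$ which lie in $S'$.
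Lemma \ref{degree} gives $\deg(T_S/\cK)\ge-\deg S'$. Adding the two
inequalities proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genthm}]
Put $e=e(\cF)$ and
$$m=\lceil10q/\varepsilon\rceil,\qquad \rho=6d^2m^4,\qquad
\kappa=\Bigl\lceil\frac{\varepsilon e}{5d\rho}\Bigr\rceil .$$
For $k=1,\dots,\kappa$ let $B_k$ be a maximal algebraically independent subset
of $S\setminus(B_1\cup\dots\cup B_{k-1})$. Let $B$ be the union of the $B_k$
and put $n=\deg B$. We claim that
\begin{equation}\label{nbound}
n\le(1+\varepsilon)e+2d\rho .
\end{equation}

This is clear if $n<m^4$. Otherwise apply Proposition \ref{quotients} to $B$.
The subset $B'$ which it provides meets each $B_k$ in at most $\rho$ members,
so $\deg B'\le\kappa d\rho\le\varepsilon e/5+d\rho$. The quotient $T_B/\cF$ is
torsion free of rank $q$, and it has degree $e-n$ by Lemma \ref{degree}. Since
$2q/m\le\varepsilon/5$ we obtain
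$$(1-\varepsilon/5)\,n\le(1+\varepsilon/5)\,e+d\rho ,$$
which implies (\ref{nbound}).

The equations of the members of $S\setminus B$ are algebraic over the field
generated by those of $B_\kappa$. The numbers $|B_k|$ do not increase with $k$.
Hence
$$\rk(S\setminus B)\le|B_\kappa|\le\frac n\kappa\le
\frac{10d\rho}{\varepsilon}+2d\rho .$$
Let $S_0$ consist of $S\setminus B$ and of $2d\rho$ members of $B$, or of all
of $S$ if $B$ has fewer members. Then
$\deg(S\setminus S_0)\le(1+\varepsilon)e$ by (\ref{nbound}), and
$\rk S_0\le14d\rho/\varepsilon=84\,d^3m^4/\varepsilon$. As
$m\le11q/\varepsilon$ and $84\cdot11^4<2\cdot10^6$, the theorem follows.
\end{proof}

Proposition \ref{quotients} also restricts the exponents of free divisors. If
$T_S\cong\bigoplus_j\OO(1-b_j)$, then every exponent satisfies
$b_j\le1+\deg S'+2n/m$. For instance, consider a free arrangement of
$n\ge m^4$ complex hyperplanes in which no subset of rank at most $6m^4$ has
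more than $n/m$ members. All its exponents are at most $1+3n/m$.

\section{Conclusion}
\label{conclusion}

For invariant hypersurfaces with components of bounded degree we have shown
that the inequality $n\le e$ holds asymptotically with no condition on the
singularities. In codimension one it suffices that many invariant hypersurfaces
be algebraically independent (Theorem \ref{mainthm}). For an arbitrary Pfaff
system any substantial violation comes from a set of components of bounded
transcendence degree (Theorem \ref{genthm}). Three points deserve further
study.

Firstly, the best constant in Theorem \ref{mainthm} lies between $d$ and
$4d^2+6d$. One factor $d$ in our proof counts the conditions for a line to lie
in a hypersurface, and the other is the order of the Taylor form which we use.
We do not know whether one of them can be saved.

Secondly, the exponents in Theorem \ref{genthm} are unlikely to be optimal. For
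foliations of codimension one Theorem \ref{mainthm} allows
$\rk S_0\le2C(d)/\varepsilon$. It is natural to ask whether a bound linear in
$q/\varepsilon$ holds for all Pfaff systems. The obstacle is that the identity
(\ref{shift}), on which Lemma \ref{propagate} rests, requires a first integral.

Finally, characteristic zero is essential. The $2^{N+1}-1$ hyperplanes defined
over the field with two elements form a free arrangement with largest exponent
$2^N$ (see \cite{OrlikTerao}), while its subsets of rank $R$ have fewer than
$2^R$ members. So Proposition \ref{quotients} fails in characteristic two. This
example leaves room for a version in which the bound on the rank grows with
$\log n$.

\end{document}
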